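# Sharp threshold and re-entrant collapse of self-bound states in a binary Bose-Einstein condensate with a saturating interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Lee-Huang-Yang (LHY) interaction is replaced by a non-perturbative one that saturates at unitarity, numerical work indicates that a self-bound binary condensate survives only at weak attraction. We determine the limit analytically for a general class of saturating equations of state. Stable droplets of arbitrarily large atom number exist if and only if the excess attraction $\delta$ lies below a value $\delta_\infty$, given by an explicit formula. Just below $\delta_\infty$, a large droplet needs at least $C(\delta_\infty-\delta)^{-3}$ atoms, and we find the sharp constant $C$. For the crossover model of Gautam and Adhikari, with intra-species scattering length $a$, we prove that $0.140<\delta_\infty/a<0.151$, that droplets exist up to $\delta/a=0.155$, and that none exists for $\delta/a\ge0.24$. The limiting gas parameter lies between 0.067 and 0.097. The collapse is re-entrant: near $\delta_\infty$ there are small and large stable droplets, but none in an intermediate range of atom number.

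*Keywords:* Self-bound binary Bose-Einstein condensate, Beyond-mean-field interaction, Collapse threshold, Orbital stability

## 1. Introduction

A cubic attraction binds a stable bright soliton in one dimension, but in three dimensions it leads to collapse [1]. Petrov [2] showed that the LHY repulsion [3] can arrest this collapse in a binary Bose-Einstein condensate (BEC) with attraction between the species. The resulting droplets have been observed in $^{39}$K [4], and related states in dipolar gases [5].

The LHY term belongs to an expansion in the gas parameter $x=an^{1/3}$, where $n$ is the density. Gautam and Adhikari [6] replaced it by a crossover formula [7] with the correct unitarity limit, fitted to the calculation of Ding and Greene [8]. From numerical solutions at two values of the attraction, they concluded that only weakly attractive mixtures are self-bound. They quoted $x\lesssim0.01$ as the condition, and attributed the collapse in their solutions to $x$ passing about 0.1.

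Corrections to the LHY equation of state have also been obtained by hypernetted-chain and Monte Carlo methods [9], from improved sound velocities [10], and from pairing theory [11]. These works do not address the collapse of a finite droplet under a saturating interaction. The rigorous theory of droplets treats energies that are bounded below [12–15], which is not the case here. For unbounded energies, local minima are known at small mass when a mass-subcritical attraction is present [16], but our model has no such term. Repeated changes of stability are known for triple-power nonlinearities in one dimension [17] and for Q-balls in solvable potentials [18].

Here we derive the exact threshold for large droplets and the sharp law for the critical atom number near it. Both hold for a general saturating interaction. We then obtain explicit bounds for the model of Ref. [6] and show that its collapse is re-entrant. To our knowledge these results are new. We use several classical ideas: scaling and virial arguments [19], the thin-wall picture and its energy estimate [20], the passage from bounded to $H^1$ perturbations of a local minimum [21], and stability by compactness [22].

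## 2. Analytical Formulation

Consider a symmetric mixture whose two components share one spatial mode, with $a_{12}=-a-\delta$ and $\delta>0$. We set $\hbar=m=1$ and measure lengths in units of $a$. With $n=|\psi|^2=x^3$ and $\int n\,d\mathbf r=N$, the model of Ref. [6] is

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+G'(n)\right]\psi,\qquad G'(n)=4\pi n\,[h(x)-\lambda],\qquad \lambda=1+\frac{\delta}{2a}, \tag{1}
$$

$$
h(x)=\frac{1+\alpha x^{3/2}}{1+\frac{\alpha}{2}x^{3/2}+\frac{4\pi\alpha}{\eta}x^{5/2}},\qquad \alpha=\frac{64}{3\sqrt\pi},\quad \eta=4.7 . \tag{2}
$$

In this section we do not use the form (2). We assume that $h$ is continuously differentiable, that $h(0^+)=1$ and $h(\infty)=0$, that $xh'\to0$ at both ends, and that $h>1$ somewhere. Equation (1) is then locally well posed in $H^1$ [1]. It conserves $N$ and the energy

$$
E=K+\int G(n)\,d\mathbf r,\qquad K=\tfrac12\int|\nabla\psi|^2d\mathbf r,\qquad G(0)=0 .
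$$

Define

$$
H(x)=\frac{6}{x^6}\int_0^x h(s)s^5ds,\qquad p=2h-H,\qquad q=2xh'-4h+5H. \tag{3}
$$

The energy density and the pressure $P=nG'-G$ satisfy

$$
G=2\pi n^2(H-\lambda),\qquad P=2\pi n^2(p-\lambda),\qquad 9nP'-15P=6\pi n^2(q-\lambda). \tag{4}
$$

Both $p$ and $q$ tend to 1 as $x\to0$ and to 0 as $x\to\infty$. The two thresholds are

$$
\lambda_\infty=1+\frac{\delta_\infty}{2a}=\max_x p(x),\qquad \lambda_+=\sup_x q(x). \tag{5}
$$

Since $H<h$ at a maximum of $h$, we have $\lambda_\infty>\max h>1$. We assume finally that $p$ attains its maximum at a single point $x_c$, and put $n_c=x_c^3$. This is verified for Eq. (2) in Section 3. For the LHY interaction, by contrast, $p=1+3\alpha x^{3/2}/5$ is unbounded and there is no threshold.

At $\lambda=\lambda_\infty$, let $e_c=G(n_c)/n_c$ and $W(u)=G(u^2)-e_cu^2$. Because $(G/n)'=P/n^2<0$ for $n<n_c$, the function $W$ is positive for $0<u<\sqrt{n_c}$. The surface tension $\sigma$ and the critical atom number $N_*$ are

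$$
\sigma=\int_0^{\sqrt{n_c}}\sqrt{2W(u)}\,du,\qquad N_*(\lambda)=\frac{4\sigma^3}{3\pi^2n_c^5\,(\lambda_\infty-\lambda)^3}. \tag{6}
$$

Thus $N_*=4\pi n_cR_*^3/3$, where $R_*$ is the radius at which the Laplace pressure $2\sigma/R_*$ equals $P(n_c)$.

By a *droplet* we mean a positive, radially decreasing function $u$ that locally minimizes $E$ in $H^1$ at fixed $N$. Radial symmetry and monotonicity in fact follow from positivity [23]. A droplet solves $-\frac12\nabla^2u+G'(u^2)u=\mu u$. Here $\mu<0$, since otherwise $u$ would be superharmonic at large $r$ and could not be square integrable. Multiplication by $u$ and the virial identity give

$$
\mu N=K+\int nG',\qquad 2K+3\int P=0,\qquad E=\mu N+\tfrac23K. \tag{7}
$$

We say that *stable droplets exist* at given $(\lambda,N)$ if there is a nonempty set of local minimizers, whose moduli are translates of droplets, that is orbitally stable. This means that solutions starting near the set in $H^1$ stay near it for all time.

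We prove the following statements.

**(A)** If $\lambda\ge\lambda_+$, there is no droplet for any $N$. Every solution with $E<0$ and finite variance collapses in finite time.

**(B)** If $1<\lambda<\lambda_\infty$, stable droplets exist for every sufficiently large $N$. If $\lambda\ge\lambda_\infty$, every droplet has $N<N_1$, where $N_1$ depends only on $h$.

**(C)** Fix $0<\theta<1$. For $\lambda$ below and sufficiently close to $\lambda_\infty$, stable droplets exist for every $N\ge(1+\theta)N_*(\lambda)$, and there is no droplet for $N_1\le N\le(1-\theta)N_*(\lambda)$. As $\lambda\to\lambda_\infty$ and $N\to\infty$, the bulk gas parameter of a droplet tends to $x_c$.

**Dilations and collapse.** The dilation $s^{3/2}u(s\mathbf r)$ preserves $N$ and has energy $E(s)=s^2K+s^{-3}\int G(s^3n)$. This tends to $-\infty$ as $s\to\infty$, so all droplets are metastable. At a stationary state, Eqs. (4) and (7) give

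$$
E''(1)=\int(9nP'-15P)=6\pi\int n^2(q-\lambda). \tag{8}
$$

If $\lambda\ge\lambda_+$, this is strictly negative, because $q\to1<\lambda$ in the tail. Hence there is no droplet.

For the same $\lambda$, the function $(3P-2G)/n$ vanishes at $n=0$ and has derivative $(3nP'-5P)/n^2\le0$. Therefore

$$
\frac{d^2}{dt^2}\int r^2n=4E+2\int(3P-2G)\le4E .
$$

A solution with $E<0$ and finite variance cannot then exist for all time. This proves (A).

**A truncated energy.** Given $\bar n>0$, let $\tilde G=G$ for $n\le\bar n$, and let $\tilde G'(n)=G'(\bar n)+n-\bar n$ for $n>\bar n$. Denote the corresponding energy by $\tilde E$ and its infimum at atom number $N$ by $I(N)$. Put $\Gamma=\sup(-\tilde G')<\infty$.

The truncated nonlinearity is cubic at zero and at infinity, and is repulsive at infinity. Also, $\tilde G<0$ at small $n$. Theorem 1.1, the remark following it, and the symmetry theorem of Ref. [12] therefore give these facts:

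- $I(N)$ is finite and non-increasing.
- If $I(N)<0$, minimizing sequences converge in $H^1$, up to subsequences and translations.
- In that case each real minimizer has one sign and is radial and monotone about some point.

For complex functions, apply these facts to $|\psi|$. Tightness of $|\psi|$ and convergence of the energy then give compactness of $\psi$ itself. Let $\mathcal M$ be the set of complex minimizers.

*Lemma. If $I(N)<0$ and every element of $\mathcal M$ has peak density below $\bar n$, then $\mathcal M$ is an orbitally stable set of local minimizers of $E$.*

By compactness and elliptic regularity, we can choose $\ell_1<\ell_2<\sqrt{\bar n}$ with $\ell_1$ above the supremum of all peak amplitudes in $\mathcal M$. Let $\psi$ have atom number $N$ and lie near $\mathcal M$, and set $X=\tilde E(\psi)-I(N)$. For $\ell_1\le\ell\le\ell_2$, define

$$
w_\ell=(|\psi|-\ell)_+,\qquad F(\ell)=\int w_\ell ,
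$$

and let $\Omega(\ell)=-F'(\ell)$ be the volume of $\{|\psi|>\ell\}$. Both $\Omega(\ell_1)$ and $\|w_{\ell_1}\|_{H^1}$ tend to zero as $\psi$ approaches $\mathcal M$.

The function $\min(|\psi|,\ell)$ contains at most $N$ atoms, so its truncated energy is at least $I(N)$. The Sobolev inequality gives $\int w_\ell^2\le C\Omega^{2/3}\|\nabla w_\ell\|^2$. Hence

$$
X\ge\tfrac12\|\nabla w_\ell\|^2-\Gamma\int(2\ell w_\ell+w_\ell^2)\ge\tfrac38\|\nabla w_\ell\|^2-C_1F(\ell). \tag{9}
$$

Suppose that $\|\nabla w_\ell\|^2<8C_1F(\ell)$ throughout $[\ell_1,\ell_2]$. Then $F>0$ there, and

$$
F\le C\Omega^{5/6}\|\nabla w_\ell\|\le C'\Omega^{5/6}F^{1/2}.
$$

It follows that $(F^{2/5})'\le-c<0$ on the whole interval, which is impossible when $F(\ell_1)$ is small. So the opposite inequality holds at some level, and Eq. (9) gives $X\ge\frac14\|\nabla w_{\ell_2}\|^2$.

The difference $G-\tilde G$ vanishes for $n\le\bar n$ and is at most $Cn^2$ in magnitude. Thus

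$$
|E-\tilde E|\le C\int w_{\ell_2}^6\le C'\|\nabla w_{\ell_2}\|^6\le X/2
$$

near $\mathcal M$, and so

$$
E(\psi)-I(N)\ge\tfrac12\big[\tilde E(\psi)-I(N)\big]. \tag{10}
$$

This proves local minimality.

Now suppose that solutions starting ever closer to $\mathcal M$ reach a fixed small distance from it. Take the states at those times and normalize them to $N$ atoms. By the conservation laws and Eq. (10), they form a minimizing sequence for $\tilde E$. They must then approach $\mathcal M$, a contradiction. The Lemma follows.

**Existence of large droplets.** Let $1<\lambda<\lambda_\infty$ and take $\bar n=n_c$. The truncated pressure is positive for $n\ge n_c$. Hence $\tilde G/n$ has a minimum $e_\lambda<0$, attained at some density $\nu_\lambda<n_c$, and

$$
G'(n_c)\ge e_\lambda+P(n_c)/n_c . \tag{11}
$$

Write $W_\lambda(u)=\tilde G(u^2)-e_\lambda u^2\ge0$ and $U=\int W_\lambda(u)$. For a minimizer, Eq. (7) gives

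$$
I(N)=e_\lambda N+K+U,\qquad \mu=e_\lambda+\frac{U+K/3}{N}. \tag{12}
$$

As a trial state, take a ball of density $\nu_\lambda$ with a wall of fixed width. This shows that $K+U=O(N^{2/3})$. For large $N$ we therefore have $I(N)<0$ and, by Eq. (11), $\mu<G'(n_c)$.

At the peak, $\nabla^2u\le0$, so $\tilde G'(n(0))\le\mu<G'(n_c)$. This forces $n(0)<n_c$. The Lemma then gives the first part of (B).

For the sharp constant, take any sequence with $\lambda\uparrow\lambda_\infty$ and $N\ge(1+\theta)N_*(\lambda)$, and write $N=4\pi n_cR^3/3$. At $\lambda_\infty$, the only minimum of $\tilde G/n$ is at $n_c$. Hence $\nu_\lambda\to n_c$, and $W_\lambda\to W$ uniformly on $[0,\sqrt{n_c}]$.

For small $\tau>0$, choose the wall profile $\phi$ with $\phi'=-(2W(\phi)+\tau)^{1/2}$, and rescale its height to $\sqrt{\nu_\lambda}$. It has finite width, and its energy per unit area is at most $\int(2W+\tau)^{1/2}du+o(1)$. Letting $\tau\to0$ after taking the limit, we find

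$$
K+U\le4\pi\sigma R^2[1+o(1)]. \tag{13}
$$

Along the sequence, $W_\lambda\ge c_\tau u^2$ wherever $|u^2-n_c|\ge\tau$. So all but $O(R^2)$ atoms lie at densities within $\tau$ of $n_c$. For each fixed $\ell<\sqrt{n_c}$, the ball $\{u>\ell\}$ consequently has radius $r_\ell\ge R[1-o(1)]$. The Cauchy-Schwarz inequality and the coarea formula give

$$
2\sqrt{KU}\ge\int\sqrt{2W_\lambda(\ell)}\;4\pi r_\ell^2\,d\ell\ge4\pi\sigma R^2[1-o(1)]. \tag{14}
$$

By Eqs. (13) and (14), both $K$ and $U$ equal $2\pi\sigma R^2[1+o(1)]$. Equation (12) becomes

$$
\mu=e_\lambda+\frac{2\sigma}{n_cR}[1+o(1)].
$$

Since $R\ge(1+\theta)^{1/3}R_*$, Eq. (11) again gives $\mu<G'(n_c)$. This proves the existence part of (C).

**Non-existence.** Consider any sequence of droplets with $N\to\infty$ and $\lambda\to\bar\lambda$, where $\lambda_\infty\le\bar\lambda<\infty$. We show that eventually

$$
\lambda<\lambda_\infty\qquad\text{and}\qquad N\ge[1-o(1)]\,N_*(\lambda). \tag{15}
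$$

We pass to subsequences freely. Since $\bar\lambda>\max h$, we have $cn\le-G'(n)\le Cn$ along the sequence.

*Step 1: bounds from stability.* Choose $n_1<n_c<n_2$ such that $q-\lambda\le-c$ outside $[n_1,n_2]$. Since $E''(1)\ge0$ in Eq. (8), the peak density exceeds $n_1$. Now define $R$ by $n(R)=n_1$. The same inequality gives $\int n^2\le CR^3$.

By Eq. (7), $K+|\mu|N\le C\int n^2\le CR^3$. We also have $N\ge cR^3$ and, by the Sobolev inequality, $K\ge c\|u\|_6^2\ge c'R$. These estimates and the monotonicity of $n$ give

$$
R\ge c,\qquad |\mu|\le C,\qquad |\mu|N\le CR^3,\qquad n(r)\le C(R/r)^{3/2}. \tag{16}
$$

*Step 2: the radius diverges.* If $R$ stayed bounded, Eq. (16) would force $\mu\to0$. The functions $y=ru$ would then converge on $(0,\infty)$ to a nonzero function $y\ge0$ with $y''\le-cy^3/r^2$.

Such a function is concave and hence non-decreasing. Integration from $r$ to infinity gives $y'\ge cy^3/r$. Then $y^{-2}$ decreases without bound, which is impossible. So $R\to\infty$.

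*Step 3: the profile.* Put $V(u)=G(u^2)-\mu u^2$, so that $u''+2u'/r=V'(u)$. Then

$$
Y(r)\equiv\tfrac12u'^2-V(u)=\int_r^\infty\frac{2u'(s)^2}{s}\,ds . \tag{17}
$$

Fix $0<\rho<1$. For $r\ge\rho R/2$, Eq. (16) and the differential equation bound $u$, $u'$ and $u''$. Hence $Y=O(1/R)$ there.

Translate $u$ by any points of $[\rho R,R]$. The translates converge locally to a bounded, non-increasing function $\phi$ on the line, with

$$
\phi''=V'(\phi),\qquad \phi'^2=2V(\phi),\qquad \phi(0)^2\ge n_1 .
$$

Both $V$ and $V'$ vanish at $\phi(-\infty)$, and therefore so does $P=uV'/2-V$. Since $\bar\lambda\ge\max p$, this forces $\bar\lambda=\lambda_\infty$, $\phi(-\infty)^2=n_c$ and $\mu\to e_c$. The limiting potential $V$ is thus $W$.

Translating by $\rho R$ shows that $\limsup n(\rho R)\le n_c$. Translating by $R$ gives the wall that joins $\sqrt{n_c}$ to 0, for which $\int\phi'^2=\sigma$. By monotonicity, $n\to n_c$ uniformly on $[\rho R,(1-\rho)R]$ for every small $\rho$. Consequently,

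$$
N\ge\tfrac{4\pi}{3}n_cR^3[1-o(1)],\qquad Y(r)\ge\frac{2\sigma-o(1)}{R}\quad\text{for } r\le R/2 . \tag{18}
$$

*Step 4: the Laplace pressure.* Using $V'(u)=\nabla^2u$, we have the exact identity

$$
Y=P(n)+u'^2-\tfrac14\nabla^2n .
$$

Average it with a normalized weight $R^{-3}\chi(r/R)$, where $\chi\ge0$ is smooth and supported in $(1/4,1/2)$. The last term contributes $O(R^{-2})$ after two integrations by parts. The second contributes at most

$$
\frac CR\,\sup|u'|\,\big[u(R/4)-u(R/2)\big]=o(1/R).
$$

Finally, $P\le2\pi n^2(\lambda_\infty-\lambda)$. Equation (18) therefore gives

$$
\frac{2\sigma-o(1)}{R}\le2\pi[n_c^2+o(1)](\lambda_\infty-\lambda).
$$

Together with the bound on $N$ in Eq. (18), this is Eq. (15).

The first inequality in Eq. (15), combined with (A), gives the second part of (B). The second inequality supplies an $N_1$ for (C) at $\theta=1/2$, and we take the larger of the two values of $N_1$. It then serves for every $\theta$: a sequence of counterexamples would have $N>N_*/2\to\infty$, contrary to Eq. (15). The last assertion of (C) was shown in Step 3.

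**A criterion for small droplets.** We also need a bound on the peak density that is useful at moderate $N$. Let $u$ minimize $\tilde E$, and put $k^2=2(\Gamma+\mu)$. This is positive, because Eq. (7) gives $K\le(\Gamma+\mu)N$.

The function $y=ru$ obeys $y''+k^2y\ge0$. Hence $y'\sin kr-ky\cos kr$ is non-negative on $[0,\pi/k]$. It follows that $y\ge u(0)\sin(kr)/k$ on that interval, and that $y'\ge u(0)\cos kr$ on its first half. Thus

$$
N=4\pi\int y^2dr\ge\frac{2\pi^2n(0)}{k^3},\qquad K=2\pi\int y'^2dr\ge\frac{\pi^2n(0)}{2k}.
$$

Set $k_0^3=2\pi^2n(0)/N$, so that $k\ge k_0$. By Eq. (7),

$$
\frac{I(N)}{N}\ge\frac{k^2}{2}+\frac{k_0^3}{6k}-\Gamma\ge\frac23k_0^2-\Gamma .
$$

By the Lemma, stable droplets therefore exist whenever

$$
I(N)<0\qquad\text{and}\qquad \frac23\left(\frac{2\pi^2\bar n}{N}\right)^{2/3}\ge\Gamma . \tag{19}
$$

## 3. Numerical Result

We now specialize to the crossover function (2). All numbers below come from evaluating closed expressions; no simulation is used. Put

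$$
x_*=\frac{\eta}{8\pi},\quad t=\frac{x}{x_*},\quad b=\frac{\alpha x_*^{3/2}}{2},\quad z=bt^{3/2},\quad A=\frac{z}{1+z+zt},\quad B=tA .
$$

Then $g\equiv h-1=A-B$. For $\eta=4.7$, we have $x_*=0.187007$ and $b=0.486677$.

Let $D=t\,d/dt$, and define

$$
L=\tfrac32A+\tfrac52B,\qquad S=\tfrac94A+\tfrac{25}4B,\qquad v=S-L^2 .
$$

Then $DA=A(\frac32-L)$, $DB=B(\frac52-L)$ and $DL=v$. The quantities $L$ and $S$ are the first two moments of a variable that takes the values $0,\frac32,\frac52$ with probabilities $1-A-B,\,A,\,B$. Both increase with $t$. Moreover, $S\ge3L/2$ and $0\le v\le L(\frac52-L)$.

Write $\langle\varphi\rangle=6t^{-6}\int_0^t\varphi(s)s^5ds$. From $(D+6)H=6h$ we obtain

$$
p-1=\langle g_1\rangle,\qquad q-1=\langle g_2\rangle,
$$

where $g_1=g+Dg/3$ and $g_2=g_1+Dg_1$. Explicitly,

$$
3g_1=(A-B)(\tfrac92-L)-B, \tag{20}
$$

$$
3g_2=(A-B)\big[(\tfrac52-L)(\tfrac92-L)-v\big]-B(8-2L). \tag{21}
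$$

**Uniqueness of $x_c$.** We check this for every $\eta\le9$, which covers the range of microscopic estimates quoted in Ref. [6]. Then $b<3/2$, so $L\le4b/(1+2b)<3/2$ for $t\le1$. Subtracting Eq. (20) from Eq. (21) gives

$$
3Dg_1=B(7-2L)\left[\frac{1-t}{t}\,\Phi-1\right],\qquad \Phi=\frac{\frac{27}4-6L+2L^2-S}{7-2L}.
$$

The function $\Phi$ decreases with $S$. It also decreases with $L$, because

$$
(7-2L)^2\,\partial_L\Phi=-\tfrac{57}2+28L-4L^2-2S\le-(3-2L)(\tfrac{19}2-2L)<0 .
$$

Hence $Dg_1$ changes sign exactly once in $(0,1)$. So $g_1$ rises from zero and then falls. By Eq. (20), it is negative for $t\ge1$.

Now $Dp=6(g_1-\langle g_1\rangle)$ and $D(t^6Dp)=6t^6Dg_1$. It follows that $Dp$ has exactly one zero $t_c$ in $(0,1)$, located beyond the maximum of $g_1$. For $t\ge1$, the product $t^6\langle g_1\rangle$ decreases, so $p$ cannot return to its value at $t_c$. Thus $x_c=x_*t_c$ is the unique maximum, and (A)–(C) apply. From here on, $\eta=4.7$.

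**The threshold $\delta_\infty$.** The arithmetic-geometric mean inequality gives, for any $t_0>0$,

$$
A\le\frac{3B}{5t_0}+\frac25\,b\,t_0^{3/2}\,(1-A-B). \tag{22}
$$

With $t_0=0.42$, this yields $B\ge0.7655A-0.0386$. Equation (20) reads

$$
3g_1=4.5A-5.5B-1.5A^2-AB+2.5B^2,
$$

which decreases with $B$ for $B\le1$. Substitution gives

$$
3g_1\le0.2161+0.1807A-0.8A^2<0.2265 .
$$

Hence $g_1<0.0755$ everywhere, and $\lambda_\infty<1.0755$.

For a lower bound, we use the following values.

| $\sqrt t$ | 0.40 | 0.50 | 0.55 | 0.60 | 0.69 | 0.72 |
|---|---|---|---|---|---|---|
| $g_1$ | 0.03579 | 0.05719 | 0.06643 | 0.07293 | 0.07326 | 0.06915 |
| $(\sqrt t/0.69)^{12}$ | 0.0014 | 0.0210 | 0.0658 | 0.1869 | 1 | – |

The last row is the cumulative weight in the average $\langle g_1\rangle$ at $t=0.69^2$. On each interval, $g_1$ is at least its smaller endpoint value. Thus

$$
\lambda_\infty-1\ge0.813(0.0729)+0.121(0.0664)+0.044(0.0571)+0.019(0.0357)>0.070 .
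$$

The table places the maximum of $g_1$, and hence $t_c$, above $0.60^2$. Since $g_1(t_c)=\lambda_\infty-1>0.070$, it also gives $t_c<0.72^2$. Therefore

$$
0.140<\delta_\infty/a<0.151,\qquad 0.067<x_c<0.097 . \tag{23}
$$

**Absence of droplets.** We show that $g_2<0.12$ for all $t$. For $t\ge1$, the square bracket in Eq. (21) is at least $(\frac52-L)(\frac92-2L)\ge-1/32$. So $3g_2\le(B-A)/32-3B<0$.

For $t\le1$, we have $L<1$. Dropping $v$ gives

$$
3g_2\le A\big\{11.25-19.25\,t-L[(1-t)(7-L)-2t]\big\}. \tag{24}
$$

There are three ranges to consider.

- For $0.7\le t\le1$, the braces equal $(1-t)(\frac52-L)(\frac92-L)-t(8-2L)$. This is at most $0.3(11.25)-0.7(6)<0$.

- For $0.45\le t\le0.7$, the square bracket is positive. The product $z(11.25-19.25t)$ decreases there, and $1+z+zt$ increases. Evaluation at $t=0.45$ gives $3g_2<0.32$.

- For $t\le0.45$, we have $L<0.32$, so
$$
L[(1-t)(7-L)-2t]\ge A(1.5+2.5t)(6.68-8.68t)\ge7.28A .
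$$
Equation (22) with $t_0=0.3$ gives $1.968B\ge1.032A-0.032$. Hence
$$
3g_2\le0.3131+1.156A-7.28A^2<0.36 .
$$

Thus $\lambda_+\le1.12$. By (A), **there is no droplet of any atom number for $\delta/a\ge0.24$.**

**Small droplets at and beyond $\delta_\infty$.** Let $\epsilon=\lambda-1$ lie in $[0.07,0.0775]$. We apply Eq. (19) with $\bar n=(0.49x_*)^3$.

First, $g\le0.17t$ for all $t$. This is equivalent to

$$
t^2+(1+1/0.17)\,t+t^{-1/2}/b\ge1/0.17 .
$$

It follows from $t^2\ge t/2-1/16$ and the mean inequality $7.382\,t+t^{-1/2}/b\ge5.947$.

Consequently $H-1\le0.17(6/7)t$. A Gaussian state with peak gas parameter $x_0=x_*t_0$ then has

$$
\frac EN\le x_0^2\left\{\frac{3\pi}{4}N^{-2/3}-\frac{\pi}{\sqrt2}\,x_*t_0\Big[\epsilon-0.17\,(6/7)^{5/2}\,t_0\Big]\right\}.
$$

The choice $t_0=\epsilon/[0.34(6/7)^{5/2}]$ is below 0.34, so the truncation does not affect this state. It shows that $I(N)<0$ when $N^{-2/3}<2.038\,x_*\epsilon^2$.

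Next, $G''=4\pi(g_1-\epsilon)$ is negative for $\epsilon\ge0.0755$, and $-G'$ increases with $\epsilon$. Put $\epsilon'=\max(\epsilon,0.0755)$. Since $g(0.49)>0.0681$, we obtain

$$
\Gamma\le4\pi\bar n\,(\epsilon'-0.0681).
$$

Both conditions in Eq. (19) therefore hold if

$$
1.265\,(\epsilon'-0.0681)\le\frac{N^{-2/3}}{x_*}<2.038\,\epsilon^2 . \tag{25}
$$

For $0.07\le\epsilon\le0.0755$, this window contains $[0.00937,0.00998]$, and hence the value 0.00967 that corresponds to $N=13000$. For larger $\epsilon$ its width decreases, but at $\epsilon=0.0775$ it still contains $[0.0119,0.0122]$.

Combining this with (B) and Eq. (23), **stable droplets exist, for suitable $N$, at every $0<\delta/a\le0.155$.** Small droplets thus persist beyond $\delta_\infty$.

**Re-entrant collapse.** Fix $\theta$ and take $\delta$ slightly below $\delta_\infty$. Equation (25) and statement (C) give the following sequence as $N$ increases.

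| Atom number | Result |
|---|---|
| $N=13000$ | stable droplets |
| $N_1\le N\le(1-\theta)N_*$ | no droplet |
| $N\ge(1+\theta)N_*$ | stable droplets |

The middle range becomes arbitrarily wide as $\delta\uparrow\delta_\infty$. In that range, surface tension would compress the interior beyond the largest pressure that the liquid can sustain. Adding atoms lowers the Laplace pressure and restores the droplet.

For the value $\delta=4a_0$ used in Ref. [6], where $a_0$ is the Bohr radius, there is no droplet for $a\le16.6a_0$. The atom number of a droplet is bounded for $a\le26.4a_0$. Stable droplets of every sufficiently large atom number exist for $a\ge28.6a_0$. These lengths double for $\delta=8a_0$.

## 4. Conclusion

We have shown that a saturating interaction supports arbitrarily large self-bound states exactly when $1+\delta/2a<\max(2h-H)$. Near this threshold, the least atom number of a large droplet diverges according to Eq. (6). These statements do not depend on a particular interpolation between weak coupling and unitarity.

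For the model of Ref. [6], our results prove that self-binding requires weak attraction, and they locate the limit. Large droplets persist up to a gas parameter between 0.067 and 0.097, well above 0.01. The set of atom numbers that carry a droplet is disconnected near the threshold.

The threshold for large droplets is exact, but the largest $\delta/a$ at which any droplet exists is only bracketed, between 0.155 and 0.24. We have not computed $N_1$. Our results concern the single-mode equation (1) without atom loss, and they do not decide which equation of state describes a real mixture. For any other saturating equation of state that meets the assumptions of Section 2, the thresholds follow directly from Eqs. (3) and (5).
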